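# Neutrino Mixing in Matter as an Exact Sum of Level Crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential equations for neutrino mixing in matter are known to have an approximate solution made of two separate level crossings. We show that this picture can be made exact. For three flavors the equations reduce to a Volterra lattice, and the squared mixing elements are sums of equally spaced two-flavor crossings with a common weight. The sum converges geometrically for all values of the induced mass, with a ratio of about $2\times10^{-3}$ for the measured parameters. An exact sum of two-flavor crossings is also established for any number of flavors and any matter potential, for generic vacuum parameters.

## I. Introduction

In a medium, neutrino masses and mixings depend on the induced mass $A=2\sqrt2G_Fn_eE$ [1]. Building on Ref. [2], Chiu and Kuo [3] derived differential equations in $A$ for the squared mixing elements $W_{\alpha i}=|V_{\alpha i}|^2$. By keeping one pole term at a time, they obtained an approximate solution in which two two-flavor level crossings follow each other. The approximation relies on the mass hierarchy and on the smallness of $W_{e3}$, and it comes without an error bound.

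These equations were later recast as renormalization-group equations [4], solved more accurately by expanding in the ratio of the mass splittings [5], and extended to sterile neutrinos [6]. Their invariants have recently been classified [7,8]. A related approach uses successive two-flavor rotations, whose numerical accuracy improves very quickly [9]. Exact three-flavor formulas are also available, in terms of the roots of a cubic equation [10,11]. These do not separate the mixing into contributions from individual resonances, and for five or more flavors there is no general solution by radicals.

In this paper we obtain a solution which is both exact and made of level crossings. For three flavors, every $W_{\alpha i}$ is a linear superposition of two-flavor solutions in one common variable, with all coefficients in closed form [Eq. (17)]. No hierarchy or small angle is assumed. We then prove that such a superposition exists for any number of flavors and any Hermitian matter potential, provided the complex level crossings are simple [Eq. (22)]. To our knowledge, neither result has appeared before.

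The tools are classical. They are the Volterra lattice [12], Jacobi's treatment of Poncelet polygons [13], the representation of periodic waves as trains of solitons [14], the relation between avoided crossings and complex branch points [15], and Poincaré series [16]. The results concern masses and mixings at a given density. They do not describe nonadiabatic transitions in a varying medium.

Section II fixes the notation. In Section III the mass eigenstates are parametrized by points on a fixed cone. The three-flavor equations are solved in Section IV, and the general case is treated in Section V. Section VI applies the solution to the measured parameters, and Section VII concludes. Two derivations are completed in the appendices.

## II. Notations

Let $H_0=M_\nu M_\nu^\dagger$, and write

$$H(A)=H_0+A|e\rangle\langle e|,\qquad H|i\rangle=D_i|i\rangle,\qquad V_{\alpha i}=\langle\alpha|i\rangle. \tag{1}$$

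We assume that the vacuum masses are distinct and that no $W_{ei}(0)$ vanishes. The levels are labeled by size, $D_1<D_2<D_3$, so both mass orderings are covered. Antineutrinos correspond to $A<0$ and $V\to V^*$.

The mixing is contained in the projectors

$$P_i=|i\rangle\langle i|,\qquad W_{\alpha i}=\langle\alpha|P_i|\alpha\rangle,\qquad V_{\alpha i}V_{\beta i}^*=\langle\alpha|P_i|\beta\rangle. \tag{2}$$

The equations of Refs. [2,3] follow from first-order perturbation theory,

$$\frac{dD_i}{dA}=W_{ei},\qquad \frac{d|i\rangle}{dA}=\sum_{j\ne i}\frac{V_{ej}^*V_{ei}}{D_i-D_j}|j\rangle. \tag{3}$$

We choose the vacuum phases so that $V_{e1},V_{e3}>0$ and $V_{e2}<0$. The states $|i\rangle$ then stay in the real span of the vacuum eigenstates, which contains $|e\rangle$. The CP phase enters only through the fixed vectors $|\mu\rangle$ and $|\tau\rangle$.

For three flavors, level indices are taken modulo 3. Matrix norms are operator norms. The Jacobi functions $\mathrm{sn},\mathrm{cn},\mathrm{dn},Z$ have modulus $k$ and quarter periods $K,K'$ [17].

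## III. Parametrization of the mixing matrix in matter

Define

$$\Delta_i=D_{i-1}-D_{i+1},\qquad f_i=V_{ei}\Delta_i,\qquad \mathcal D=-\Delta_1\Delta_2\Delta_3,\qquad u=\int_0^A\frac{dA'}{\mathcal D(A')}. \tag{4}$$

In vacuum, $\mathcal D$ and all $f_i$ are positive. The square $\mathcal D^2$ is the discriminant of $\det(\lambda-H)$. It is a quartic polynomial in $A$, known without diagonalizing $H$. Since $J\mathcal D$ is constant [18], where $J$ is the Jarlskog invariant, $u$ is proportional to $\int J\,dA$ whenever $J\neq0$.

From Eq. (3) and $\sum_i\Delta_i=0$,

$$\frac{d\ln f_1}{dA}=-\frac{W_{e2}}{\Delta_3}+\frac{W_{e3}}{\Delta_2}+\frac{W_{e3}-W_{e2}}{\Delta_1}=\frac{f_3^2-f_2^2}{\mathcal D}, \tag{5}$$

and cyclically. We also substitute $V_{ei}=f_i/\Delta_i$ in the equation for $|i\rangle$. The result is

$$\frac{df_i}{du}=f_i\,(f_{i-1}^2-f_{i+1}^2),\qquad \frac{d|i\rangle}{du}=f_i\big(f_{i+1}|i+1\rangle-f_{i-1}|i-1\rangle\big). \tag{6}$$

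All pole terms have disappeared. The first equation is the three-site Volterra lattice for the variables $f_i^2$.

It conserves $\Sigma=\sum_if_i^2$ and $f_1f_2f_3$, which are combinations of the known matter invariants [7,11]. Therefore $|\Delta_i|\ge f_i\ge2f_1f_2f_3/\Sigma>0$. The levels never meet, no $V_{ei}$ vanishes, and Eq. (6) holds for all real $A$.

Now consider the operator

$$C=\sum_if_i\big(|i+1\rangle\langle i-1|+|i-1\rangle\langle i+1|\big). \tag{7}$$

By Eq. (6), the $11$ element of $dC/du$ is $2f_1f_2f_3-2f_1f_2f_3=0$. Its $12$ element is $df_3/du+f_3(f_1^2-f_2^2)=0$. The other elements vanish by symmetry, so $C$ is a fixed operator and can be evaluated in vacuum.

The characteristic polynomial of $C$ is $\lambda^3-\Sigma\lambda-2f_1f_2f_3$. Its roots have zero sum and positive product, and we write them as

$$\kappa,\quad-\kappa c^2,\quad-\kappa s^2,\qquad \kappa>0,\quad s^2+c^2=1,\quad0<s\le c. \tag{8}$$

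Let $|a\rangle,|b\rangle,|n\rangle$ be the corresponding real orthonormal eigenvectors. Since the $f_i$ are positive, the Perron–Frobenius theorem allows us to take $\langle a|i\rangle>0$ for all $i$.

Equation (7) gives $\langle i|C|i\rangle=0$. Thus all three mass eigenstates lie on one fixed cone, whatever the density. Each is described by a single angle,

$$|i\rangle=\frac{|\chi(\varphi_i)\rangle}{\sqrt{\rho(\varphi_i)}},\qquad|\chi(\varphi)\rangle=sc\,|a\rangle+s\sin\varphi\,|b\rangle+c\cos\varphi\,|n\rangle, \tag{9}$$

where $\rho=\langle\chi|\chi\rangle=c^2(1+s^2)-(c^2-s^2)\sin^2\varphi$.

## IV. Solution of the differential equations

We compute the speed of $|i\rangle$ in two ways. By Eqs. (6) and (7), it equals $f_i\|C|i\rangle\|$, with $\|C|i\rangle\|^2=\Sigma-f_i^2$. On the other hand, in the basis $(a,b,n)$,

$$C\chi=\kappa sc\,(1,-c\sin\varphi,-s\cos\varphi)=-\kappa\,\chi\times\frac{d\chi}{d\varphi},$$

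so the speed is also $|d\varphi_i/du|\,\|C|i\rangle\|/(\kappa\sqrt\rho)$. Equating the two gives

$$\Big(\frac{d\varphi_i}{du}\Big)^2=\kappa^2\rho f_i^2=\kappa^2\big(\rho\Sigma-\|C\chi\|^2\big)=\Omega^2(1-k^2\sin^2\varphi_i). \tag{10}$$

In the last step we used $\Sigma=\kappa^2(1-s^2c^2)$ and defined

$$\Omega=\kappa^2c^3\sqrt{1+s^2},\qquad k^2=\frac{c^2-s^2}{c^6(1+s^2)}=1-\frac{s^6(1+c^2)}{c^6(1+s^2)}. \tag{11}$$

The three angles decouple, and each moves like a rotating pendulum. Hence $\sin\varphi_i=\mathrm{sn}\,z_i$ and $\cos\varphi_i=\mathrm{cn}\,z_i$, with $dz_i/du=\pm\Omega$ and $z_i$ defined modulo $4K$.

To fix the signs and the integration constants, note that the solution of Eq. (6) is bounded. It therefore continues to all real $u$, with $C$ fixed and the states orthonormal. If two of the $z_i$ moved in opposite directions, two orthogonal states would eventually coincide. All signs thus agree, and we make them positive by choosing the sign of $|n\rangle$.

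The plane orthogonal to one state meets the cone in at most two lines. Any one of the three points $z_i$ therefore determines the other two. The translation which carries one point onto the next must then carry the triple onto itself, so the spacing is $4K/3$. This is the triangle case of Poncelet's porism [13].

Finally, $|1\rangle\to|e\rangle$ as $A\to-\infty$, and $|3\rangle\to|e\rangle$ as $A\to+\infty$. So $|e\rangle$ lies on the cone, at some point $z_e$. Reversing both $|b\rangle$ and $|n\rangle$ if necessary, we take $-K\le z_e<K$. At finite $A$ no $V_{ei}$ vanishes, so no $z_i$ reaches $z_e$. It follows that $z_1$ runs from $z_e$ to $z_e+4K/3$, and that $z_3=z_1+8K/3$.

Collecting these results, we have

$$|i\rangle\propto|\chi_i\rangle=sc\,|a\rangle+s\,\mathrm{sn}\,z_i\,|b\rangle+c\,\mathrm{cn}\,z_i\,|n\rangle, \tag{12}$$

$$z_i=z_0+\frac{4K}{3}(i-1)+\Omega\int_0^A\frac{dA'}{\mathcal D(A')}. \tag{13}$$

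Here $z_0$ is fixed by the vacuum values $\mathrm{sn}\,z_0=c\langle b|1\rangle/\langle a|1\rangle$ and $\mathrm{cn}\,z_0=s\langle n|1\rangle/\langle a|1\rangle$. The mass differences follow from Eqs. (4) and (10),

$$D_{i-1}-D_{i+1}=\frac{\Omega\,\mathrm{dn}\,z_i}{\kappa\,\langle e|\chi_i\rangle}. \tag{14}$$

We next resolve this solution into level crossings. We exclude only the case $s=c$, which requires $f_1=f_2=f_3$ and makes Eq. (12) trigonometric. Define

$$t=\frac{\pi(z_1-K/3)}{2K'},\qquad T=\frac{\pi K}{3K'},\qquad q=e^{-T},\qquad w=\frac{\pi c^3}{2K'(c^2-s^2)\sqrt{1+s^2}}. \tag{15}$$

The real $A$ axis corresponds to an interval of $t$ of length $2T$. We denote the vacuum value of $t$ by $t_0$.

For two flavors, the angle in matter obeys $\cot2\theta=(A_{\rm res}-A)/\Gamma$, where $\Gamma$ is the resonance width. With $A=A_{\rm res}+\Gamma\sinh t$, this reads $\tan\theta=e^t$. Accordingly, for each integer $m$, let $Q_m(t)$ be the projector onto the two-flavor eigenstate

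$$\sin\vartheta_m|n\rangle+\cos\vartheta_m|v_m\rangle,\qquad\tan\vartheta_m=e^{t-mT},\qquad|v_m\rangle=(-1)^{m+1}x|a\rangle-y|b\rangle, \tag{16}$$

where $x=\sqrt{(c^2-s^2)/(1+c^2)}$ and $y=\sqrt{(1+s^2)/(1+c^2)}$.

Appendix A shows that Eq. (12) implies the identity

$$\boxed{P_i(A)=P_i(0)+w\sum_{m=-\infty}^{\infty}\epsilon_{im}\big[Q_m(t)-Q_m(t_0)\big]} \tag{17}$$

with $\epsilon_{im}=0,-1,+1$ for $i\equiv m,\ m+1,\ m+2\pmod 3$, respectively. In particular, with $n_\alpha=\langle\alpha|n\rangle$ and $v_{m\alpha}=\langle\alpha|v_m\rangle$,

$$W_{\alpha i}(A)=W_{\alpha i}(0)+\frac w2\sum_m\epsilon_{im}\left[\big(|n_\alpha|^2-|v_{m\alpha}|^2\big)\tanh(t'-mT)+\frac{2\,\mathrm{Re}(n_\alpha v_{m\alpha}^*)}{\cosh(t'-mT)}\right]_{t'=t_0}^{t'=t}. \tag{18}$$

Each term transfers flavor between two levels and leaves the third untouched. Only two distinct two-flavor systems occur, one for even $m$ and one for odd $m$. For the parameters of Sec. VI, the terms $m=0$ and $m=1$ are the lower and higher resonances of Ref. [3]. The other terms are images of these two, centered outside the physical interval of $t$.

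The truncation error is easily bounded. We have $\|Q_m(t)-Q_m(t_0)\|\le|\vartheta_m(t)-\vartheta_m(t_0)|$, together with $0<\vartheta_m<e^{t-mT}$ and $0<\pi/2-\vartheta_m<e^{mT-t}$. If only $m_-\le m\le m_+$ is kept, the norms of the omitted terms add up to at most

$$\varepsilon=\frac{w}{1-q}\Big(e^{\max(t,t_0)}q^{\,m_++1}+e^{-\min(t,t_0)}q^{\,1-m_-}\Big). \tag{19}$$

This bounds the error of every $W_{\alpha i}$ and every $V_{\alpha i}V^*_{\beta i}$. Since $t$ stays in a finite interval, the convergence is uniform on the whole $A$ axis.

## V. More flavors and general matter potentials

Consider now $H=H_0+AY$, where $H_0$ and $Y$ are Hermitian $N\times N$ matrices. This covers sterile neutrinos and nonstandard interactions in a medium of fixed composition.

We assume that the polynomial $\mathcal D^2(A)=\prod_{i<j}(D_i-D_j)^2$ is nonconstant and has only simple zeros. The discriminant is a square-free polynomial in the matrix entries. So, for any $Y$ not proportional to the identity, the assumption holds for all $H_0$ outside a proper algebraic subset.

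Since $\mathcal D^2\ge0$ on the real axis, its zeros form nonreal pairs $A_r,A_r^*$, with $\mathrm{Im}A_r>0$ and $r=1,\dots,R$. We call each pair a resonance and assign to it the ordinary two-flavor angle

$$\cot2\theta_r(A)=\frac{\mathrm{Re}A_r-A}{\mathrm{Im}A_r},\qquad0<\theta_r<\frac\pi2. \tag{20}$$

Generically, $R$ is the number of pairs of unequal eigenvalues of $Y$. It is 2 in Sec. IV, 3 with nonstandard interactions, and 5 in the $3+1$ scheme.

For $R\ge3$ there is no solution of the type (12)–(14). If a nonconstant $A$ and all the $D_i$ were meromorphic functions on a complex plane, $(A,\mathcal D)$ would map that plane to a hyperelliptic curve of genus $R-1\ge2$. Picard's theorem forbids this. The sum over crossings nevertheless survives.

The variable that replaces $t$ is supplied by the uniformization theorem for branched coverings [19], combined with Schwarz reflection. We use the following statement.

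*There is an analytic map $A(\zeta)$ of the unit disc onto the upper half-plane which has local degree two at each preimage of an $A_r$ and is unbranched elsewhere. Its fibers are the orbits of a group $G$ of Möbius maps of the disc. It extends analytically to an open $G$-invariant subset $\mathcal O$ of the unit circle, which covers $\mathbb R\cup\{\infty\}$ without branching. The quotient of the disc together with $\mathcal O$ by $G$ is the compact closed half-plane.*

Lifting the real axis to an arc of $\mathcal O$ defines $\zeta(A)$, with $\zeta_0=\zeta(0)$. We write $p\in r$ when $A(p)=A_r$. Each such point defines an angle $\vartheta_p$ on the arc, increasing with $A$, through

$$e^{2i\vartheta_p}=b_p(\zeta),\qquad b_p(\zeta)=e^{i\gamma_p}\frac{\zeta-p}{1-p^*\zeta}, \tag{21}$$

where $\gamma_p$ is a constant phase.

In Appendix B we prove that each resonance has a weight $w_r>0$ and an orthonormal pair $|\xi_r\rangle,|\xi_r'\rangle$ with the following property. Let $Q_p$ be the projector onto $(|\xi_r\rangle+e^{2i\vartheta_p}|\xi_r'\rangle)/\sqrt2$. Up to a phase and a fixed change of basis, this is a two-flavor eigenstate with mixing angle $\vartheta_p$. Then, for suitable $\gamma_p$,

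$$\boxed{P_i(A)=P_i(0)+\sum_{r=1}^Rw_r\sum_{p\in r}\epsilon_{ip}\big[Q_p(\zeta)-Q_p(\zeta_0)\big]} \tag{22}$$

For each $p$, the coefficient $\epsilon_{ip}$ is $+1$ for one level, $-1$ for another, and zero for the rest. The series converges absolutely and uniformly for real $A$. Equation (17) has this form, with the disc replaced by the upper half of the $e^t$ plane and $p=ie^{mT}$.

Two further results are proved there. First, the angles of all the images of a resonance add up to its ordinary two-flavor angle,

$$\sum_{p\in r}\delta\vartheta_p=\delta\theta_r, \tag{23}$$

where $\delta$ denotes the change from vacuum. Second, the weights obey

$$\prod_{r'\ne r}\sigma_{rr'}\le w_r\le\prod_{r'\ne r}\sigma_{rr'}^{-1},\qquad\sigma_{rr'}=\left|\frac{A_r-A_{r'}}{A_r-A_{r'}^*}\right|. \tag{24}$$

Since $1-\sigma_{rr'}^2=4\,\mathrm{Im}A_r\,\mathrm{Im}A_{r'}/|A_r-A_{r'}^*|^2$, every weight tends to one when the resonances are narrow compared with their separations.

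All terms in Eq. (23) have the same sign. The error made by keeping any subset of the terms in Eq. (22) is therefore at most

$$\sum_rw_r\Big(|\delta\theta_r|-\sum_{p\in r,\ \mathrm{kept}}|\delta\vartheta_p|\Big). \tag{25}$$

For $R\ge3$ we do not have a closed formula for $\zeta(A)$.

## VI. Applications to the experiments

We return to three flavors and adopt the normal-ordering inputs of Ref. [3]:

$$\Delta m^2_{21}=7.53\times10^{-5}\ \mathrm{eV}^2,\qquad\Delta m^2_{32}=2.45\times10^{-3}\ \mathrm{eV}^2,\qquad W_{ei}(0)=(0.678,\,0.301,\,0.021).$$

The numbers below come from direct substitution in the closed formulas.

In units of $10^{-3}\,\mathrm{eV}^2$, one finds $f_i=(2.0173,\,1.3855,\,0.010912)$ and $\kappa=2.4524$. The dimensionless constants are

$$s^2=4.153\times10^{-3},\qquad T=6.175,\qquad q=2.081\times10^{-3},\qquad w-1\simeq\tfrac32s^4=2.6\times10^{-5}. \tag{26}$$

For either ordering, $q\simeq\frac12|\Delta m^2_{\rm sol}/\Delta m^2_{\rm atm}|\sin2\theta_{12}\tan\theta_{13}$ to leading order in the mass ratio. The two small quantities on which the approximation of Ref. [3] rests thus combine into a single expansion parameter.

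In the vacuum mass basis,

$$|a\rangle=(0.4017,\,0.5829,\,0.7064),\quad|b\rangle=(0.3990,\,0.5829,\,-0.7078),\quad|n\rangle=(0.8243,\,-0.5661,\,-0.0016).$$

The values $A=-\infty,\,0,\,+\infty$ correspond to $t=-4.265,\,-0.376,\,8.085$. Equation (19) then gives the following bounds, valid at every energy and density.

| Terms kept | Range of $m$ for $\nu$ | Error bound | Range of $m$ for $\bar\nu$ | Error bound |
|---|---|---|---|---|
| 2 | $0,1$ | $1.8\times10^{-2}$ | $-1,0$ | $1.8\times10^{-3}$ |
| 4 | $-1,\dots,2$ | $3.6\times10^{-5}$ | $-2,\dots,1$ | $3.7\times10^{-6}$ |
| 6 | $-2,\dots,3$ | $7.5\times10^{-8}$ | $-3,\dots,2$ | $7.6\times10^{-9}$ |

As a check, let $A\to\infty$. The terms $m=0,-1,2$ change $W_{e1}$ by $-0.6769$, $-0.0009$ and $-0.0002$. Together they cancel its vacuum value $0.678$, as they must.

For a baseline $L$ at constant density, put $\phi_i=D_iL/2E$. The matrix of oscillation amplitudes is

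$$\sum_ie^{-i\phi_i}P_i(A)=\sum_ie^{-i\phi_i}P_i(0)+w\sum_m\big(e^{-i\phi_{m+2}}-e^{-i\phi_{m+1}}\big)\big[Q_m(t)-Q_m(t_0)\big]. \tag{27}$$

The phase differences are given exactly by Eq. (14). Truncation therefore changes any amplitude by at most $2\varepsilon$ and any probability by at most $4\varepsilon(1+\varepsilon)$, for every baseline. We do not claim that this is faster to evaluate than the cubic formula. Its use is that it assigns to each resonance an exact additive share of the change in the mixing.

## VII. Conclusion

The description of neutrino mixing in matter by two-flavor level crossings becomes exact once the induced mass is replaced by a suitable variable and the images of each resonance are included. For three flavors in ordinary matter, the eigenstates move on a fixed cone and the crossings are equally spaced. Their weight, their positions and the truncation error are all explicit.

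For generic systems with more flavors or nonstandard interactions, elliptic functions no longer suffice, but the sum over crossings remains exact. Each resonance still contributes a single two-flavor system, whose weight approaches one as the resonances separate.

## Appendix A: Derivation of the three-flavor sum

Put $\omega=K/3$. The states at $z=-K$ and $z=\omega$ are orthogonal, so Eq. (12) gives $\mathrm{sn}\,\omega=c^2$. Hence

$$\mathrm{cn}\,\omega=s\sqrt{1+c^2},\qquad\mathrm{dn}\,\omega=\frac sc\sqrt{\frac{1+c^2}{1+s^2}},\qquad\rho=c^2(1+s^2)\,\mathcal N,$$

where $\mathcal N=1-k^2\mathrm{sn}^2\omega\,\mathrm{sn}^2z$. The projector $P=|\chi\rangle\langle\chi|/\rho$ has unit trace and the elements

$$P_{ab}=\frac{s^2\,\mathrm{sn}\,z}{c(1+s^2)\mathcal N},\qquad P_{an}=\frac{s\,\mathrm{cn}\,z}{(1+s^2)\mathcal N},\qquad P_{bn}=\frac{s\,\mathrm{sn}\,z\,\mathrm{cn}\,z}{c(1+s^2)\mathcal N},$$

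$$P_{bb}=\frac{s^2\,\mathrm{sn}^2z}{c^2(1+s^2)\mathcal N},\qquad P_{nn}=\frac1{1+s^2}\Big(1-\frac{\mathrm{dn}^2\omega\,\mathrm{sn}^2z}{\mathcal N}\Big). \tag{A1}$$

The denominator $\mathcal N$ is the one that appears in the addition theorems [17]. With subscripts $\pm$ for the arguments $z\pm\omega$, these read

$$\begin{aligned}
\mathrm{sn}_++\mathrm{sn}_-&=2\,\mathrm{cn}\,\omega\,\mathrm{dn}\,\omega\;\mathrm{sn}\,z/\mathcal N,\\
\mathrm{cn}_++\mathrm{cn}_-&=2\,\mathrm{cn}\,\omega\;\mathrm{cn}\,z/\mathcal N,\\
\mathrm{dn}_--\mathrm{dn}_+&=2k^2\,\mathrm{sn}\,\omega\,\mathrm{cn}\,\omega\;\mathrm{sn}\,z\,\mathrm{cn}\,z/\mathcal N,\\
Z_+-Z_-&=2Z(\omega)-2k^2\,\mathrm{sn}\,\omega\,\mathrm{cn}\,\omega\,\mathrm{dn}\,\omega\;\mathrm{sn}^2z/\mathcal N.
\end{aligned} \tag{A2}$$

Let $h=\pi/2K'$ and $g=w/h$, so that $gk=(1+s^2)^{-1}(c^2-s^2)^{-1/2}$ and $gk^2=c^{-3}(1+s^2)^{-3/2}$. Write $\{ab\}=|a\rangle\langle b|+|b\rangle\langle a|$, and similarly for other pairs, and let $X=|n\rangle\langle n|-x^2|a\rangle\langle a|-y^2|b\rangle\langle b|$. Comparing (A1) with (A2) element by element gives

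$$P=\mathrm{const}+\frac g2\Big[(Z_+-Z_-)X+kxy(\mathrm{sn}_++\mathrm{sn}_-)\{ab\}+kx(\mathrm{cn}_++\mathrm{cn}_-)\{an\}+y(\mathrm{dn}_--\mathrm{dn}_+)\{bn\}\Big]. \tag{A3}$$

With $\tau_j=hz-3jT$ and $j$ running over the integers, the classical hyperbolic expansions are

$$\begin{aligned}
\mathrm{dn}\,z&=h\sum_j\mathrm{sech}\,\tau_j,& k\,\mathrm{cn}\,z&=h\sum_j(-1)^j\mathrm{sech}\,\tau_j,\\
Z'(z)&=\mathrm{const}+h^2\sum_j\mathrm{sech}^2\tau_j,\qquad& k\,\mathrm{sn}'z&=h^2\sum_j(-1)^j\mathrm{sech}^2\tau_j.
\end{aligned} \tag{A4}$$

In each case the two sides are doubly periodic with the same principal parts, so they differ by a constant. Except for $Z'$, both sides change sign under $z\to z+2iK'$ or $z\to z+2K$, and the constant vanishes. The constant in $Z'$ drops out of $Z_+'-Z_-'$.

Insert (A4) into $P(z_1)-P(z_0)$, integrating the second line term by term. The $j$th terms with argument $z_1+\omega$ depend on $t-mT$ with $m=3j-1$. Those with argument $z_1-\omega$ have $m=3j$. They combine into

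$$\pm\frac w2\Big[\tanh(t-mT)\big(X+(-1)^{m+1}xy\{ab\}\big)+\mathrm{sech}(t-mT)\big((-1)^{m+1}x\{an\}-y\{bn\}\big)\Big],$$

taken between $t_0$ and $t$, with the upper sign for $m=3j-1$.

The two matrices in parentheses are $|n\rangle\langle n|-|v_m\rangle\langle v_m|$ and $\{nv_m\}$. The expression is therefore $\pm wQ_m(t)$ up to a constant, which proves Eq. (17) for $i=1$. Raising $i$ by one shifts $t$ by $2T$, and $Q_m(t+2T)=Q_{m-2}(t)$. This gives the other two levels.

## Appendix B: Derivation of the general sum

**Maximum principle.** Suppose finitely many functions are subharmonic in the disc, continuous up to $\mathcal O$, and permuted by $G$. Then a common upper bound for them on $\mathcal O$ holds everywhere. Indeed, their largest value is attained because the quotient by $G$ is compact, and a function that attains it inside the disc is constant.

**Poles.** By Rellich's theorem [20], the $P_i$ are analytic and Hermitian at every real $A$. Applied to $Y+H_0/A$, the theorem gives the same at $A=\infty$. In the upper half-plane the $P_i$ can be singular only at the $A_r$.

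At a simple zero of $\mathcal D^2$, exactly two eigenvalues $D_i,D_j$ meet, and $(D_j-D_i)^2$ has a simple zero. Both $P_i+P_j$ and $F=(2H-D_i-D_j)(P_i+P_j)$ are analytic there, and

$$P_j-P_i=\frac{F}{D_j-D_i},\qquad F^2=(D_j-D_i)^2(P_i+P_j). \tag{B1}$$

Since $F^2$ vanishes only to first order, $F(A_r)\ne0$. It has zero square and acts within a two-dimensional subspace. It is thus a multiple of $|\xi_r\rangle\langle\xi_r'|$, with $\xi_r,\xi_r'$ orthonormal.

As a function of $\zeta$, the difference $D_j-D_i$ is analytic with a simple zero. By the monodromy theorem, all the $P_i$ are then single-valued and meromorphic in the disc, and $G$ permutes them. Near $p\in r$,

$$P_i=\epsilon_{ip}\frac{M_r}{b_p}+O(1),\qquad M_r=\frac{w_r}2|\xi_r\rangle\langle\xi_r'|, \tag{B2}$$

which defines $w_r$. For $g\in G$, the functions $b_{gp}(g\zeta)$ and $b_p(\zeta)$ differ by a constant phase. A suitable choice of the $\gamma_p$ therefore makes $M_r$ the same for all $p\in r$.

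**The series.** Put $U_p=M_r/b_p+M_r^\dagger b_p$. On the unit circle this is Hermitian and equals $w_rQ_p$ up to a constant. Define

$$S_i(\zeta)=\sum_p\epsilon_{ip}\big[U_p(\zeta)-U_p(\zeta_0)\big],\qquad\beta_r(\zeta)=\frac{A(\zeta)-A_r}{A(\zeta)-A_r^*}.$$

The points $p\in r$ are zeros of the bounded analytic function $\beta_r$, so they satisfy the Blaschke condition $\sum_p(1-|p|^2)<\infty$. The changes of $b_p$ and of $1/b_p$ between $\zeta_0$ and $\zeta$ are both bounded in modulus by

$$\frac{(1-|p|^2)\,|\zeta-\zeta_0|}{|\zeta-p|\,|\zeta_0-p|}.$$

The points $p$ accumulate neither in the disc nor on $\mathcal O$. So $S_i$ converges absolutely and locally uniformly on both, away from its poles. This includes the closed arc that represents the real $A$ axis.

By (B2), $P_i-S_i$ has no poles. If $P_{i'}(g\zeta)=P_i(\zeta)$, comparing residues gives $\epsilon_{i',gp}U_{gp}(g\zeta)=\epsilon_{ip}U_p(\zeta)$. Relabeling the sum, we find

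$$S_{i'}(g\zeta)=S_i(\zeta)-S_i(g^{-1}\zeta_0),$$

and the last term is a constant Hermitian matrix.

For any fixed vector $\psi$, the harmonic functions $\mathrm{Im}\langle\psi|P_i-S_i|\psi\rangle$ are therefore permuted by $G$, and they vanish on $\mathcal O$. The maximum principle, applied with both signs, makes them vanish everywhere. Hence $P_i-S_i$ is constant. Its value at $\zeta_0$ is the vacuum projector, which proves Eq. (22).

**The angle sum rule.** The function $\ln|\beta_r|-2\sum_{p\in r}\ln|b_p|$ is harmonic, because $\beta_r$ has a double zero at each $p\in r$ and no other zeros. It is $G$-invariant and vanishes on $\mathcal O$, so it vanishes identically. Up to a constant phase, $\beta_r$ is thus the square of the Blaschke product of the $b_p$ with $p\in r$. On the real $A$ axis $\beta_r=e^{4i\theta_r}$, and comparing phases gives Eq. (23).

**The weights.** Let $B$ be the Blaschke product over all $p$, so that $|B|^2=\prod_r|\beta_r|$. The matrices $B(P_j-P_i)$, $i\neq j$, are analytic. Their norms are subharmonic, are permuted by $G$, and equal 1 on $\mathcal O$. They are therefore at most 1 throughout the disc.

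Fix $p\in r$, let $i,j$ be the levels that meet there, and use $b=b_p$ as the coordinate on the disc. The element of $G$ that fixes $p$ is $b\to-b$, and it exchanges $P_i$ and $P_j$. Thus

$$P_j-P_i=\frac{2M_r}b+M'b+O(b^3),\qquad B=B_1b+O(b^2).$$

The identity $\mathrm{Tr}(P_j-P_i)^2=2$ gives $\mathrm{Tr}(M_rM')=1/2$.

By Cauchy's estimate, each Taylor coefficient of $B(P_j-P_i)$ has norm at most 1. The constant term is $2B_1M_r$, so $w_r\le1/|B_1|$. The coefficient of $b^2$ is $B_1M'$ plus a multiple of $M_r$. Since $M_r^2=0$, its trace against $M_r$ equals $B_1/2$. This trace is at most $w_r/2$ in modulus, so $w_r\ge|B_1|$.

It remains to bound

$$|B_1|^2=\prod_{r'\ne r}\sigma_{rr'}\;\lim_{b\to0}\frac{|\beta_r|}{|b|^2}.$$

Let $\sigma=\min_{r'\ne r}\sigma_{rr'}$, with $\sigma=1$ if $R=1$. The region $|\beta_r|<\sigma$ of the $A$ plane contains no other resonance, so $b$ is an analytic function of $\sqrt{\beta_r}$ there, with $|b|<1$. Schwarz's lemma gives $|b|^2\le|\beta_r|/\sigma$. Hence

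$$|B_1|^2\ge\sigma\prod_{r'\ne r}\sigma_{rr'}\ge\prod_{r'\ne r}\sigma_{rr'}^2,$$

and Eq. (24) follows.
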